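\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\Min}{M_{\rm in}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Nonperturbative finite-duration mass transitions in inflationary production of ultralight vector dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rapid drop of the vector mass during inflation can amplify the longitudinal mode enough to supply ultralight dark matter, but the existing finite-duration filter is controlled only when the logarithmic mass impulse $\Pi$ is small. We solve the light-vector mode equation in de Sitter space for every monotonic drop and every $\Pi$, as an average over a Poisson process. The amplification of the power never exceeds $c_*\e^{2\Pi}$, and the optimal constant obeys $6/5<c_*<5/4$. At large impulse the spectrum is set by the two edges of the transition instead of the Fourier transform of its profile. For narrow profiles with exponential tails we obtain the filter in closed form. Two-sided bounds show that the impulse needed for the relic abundance is logarithmic in the required enhancement. At a standard benchmark it lies between $8.29$ and $13$, where the earlier formula gives $3.3\times10^3$. For modes that reenter while relativistic, we also bound the induced gravitational-wave energy independently of the profile.
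\end{abstract}
\maketitle

\section{Introduction}

The nature of dark matter is unknown, and a field that couples only to gravity is among the simplest candidates. Such a field can still be populated, because cosmic expansion creates particles \cite{Parker,KolbLong}. For a light massive vector, inflation produces the longitudinal polarization with a blue spectrum, which keeps large-scale isocurvature perturbations small \cite{GMR}. With a constant mass the observed abundance requires $m\gtrsim10^{-6}\,{\rm eV}$, far above the ultralight range.

A time-dependent mass changes this conclusion. A decrease that occurs long after the relevant modes have left the horizon lowers the abundance \cite{CW,MPT}. La Rosa and Tasinato pointed out that a rapid decrease at an earlier time raises it \cite{LRT}. They treated the event as instantaneous, following Refs.~\cite{Tas20,Tas23}. The amplified modes also source gravitational waves during radiation domination \cite{MPT,LRT}.

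Khan \emph{et al.}\ gave the event a finite width $\Delta N$ \cite{Khan}. For a hyperbolic tangent profile with impulse $\Pi=\ln(\Min/m)$, where $\Min$ is the initial mass, they proposed the spectral enhancement
\begin{equation}
 \bigl|1-2\Pi\,\cF(x)\,xj_1(x)\e^{\ii x}\bigr|^2,
 \qquad
 \cF(x)=\frac{\pi\Delta Nx/2}{\sinh(\pi\Delta Nx/2)} .
\label{eq:old}
\end{equation}
Here $x$ is the momentum in units of the transition scale, $j_1$ is a spherical Bessel function, and $\cF$ is the Fourier transform of the derivative of the profile. They report that this description loses control for $\Pi\gtrsim1$. Ultralight dark matter needs an enhancement of order $10^7$, so the resolved transition is unsolved in the regime for which it was introduced.

The same mode equation governs scalar perturbations at inflationary features. There the available tools are perturbation theory in the feature \cite{Stewart,Adshead}, matching of constant-rate phases \cite{IMH,Briaud}, and special smooth backgrounds \cite{Cruces,PiTang}. Inomata, McDonough, and Hu solved the instantaneous and constant-rate drops \cite{IMH}. In the present variables their peak enhancement scales as $\e^{2\Pi}$. Those solutions do not determine what a general smooth transition does, or whether some other history amplifies more strongly.

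We answer both questions for monotonic histories. The starting point is an exact representation of the mode function as an average with positive weights. It adapts the Poisson-process solution of the telegraph equation, due to Kac and Kaplan \cite{Kac,Kaplan}, to de Sitter space. Positivity gives an optimal bound on the spectrum and two-sided bounds on the abundance. The statistics of the first and last Poisson points give the large-impulse filter that replaces Eq.~\eqref{eq:old}. The main text states these results and the appendices derive them.

\section{Massive vector dynamics during inflation}

\subsection{Action and mass history}

We use the spectator action of Refs.~\cite{LRT,Khan},
\begin{equation}
 S_A=\int\dd^4x\sqrt{-g}\left[-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12M^2(\tau)A_\mu A^\mu\right],
\end{equation}
which is the unitary-gauge form of a Stueckelberg theory with a background-dependent coefficient. The background is de Sitter space with $a=1/(H_Is)$, where $s=-\tau$ decreases to zero as inflation proceeds. We count e-folds from the center of the transition, so that $s=\e^{-N}/k_1$, and define $x=k/k_1$. The mass history is
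\begin{equation}
 M=m\exp\{\Pi[1-S(N)]\},\qquad
 \lambda(s)\equiv\frac{\dd\ln M^2}{\dd s}\ge0,\qquad
 \int_0^\infty\lambda\,\dd s=2\Pi .
\label{eq:history}
\end{equation}
The profile $S$ is any absolutely continuous nondecreasing function that runs from $0$ to $1$. Steps are included as limits. The profile of Ref.~\cite{Khan} is $S=[1+\tanh(N/\Delta N)]/2$.

\subsection{Longitudinal sector and spectrum normalization}

Writing the longitudinal field as $A_i=\partial_i\varphi$ and eliminating $A_0$ gives \cite{GMR,LRT}
\begin{equation}
 S_L=\frac12\int\dd\tau\,\dd^3k\;a^2M^2
 \left[\frac{k^2}{k^2+a^2M^2}\,|\varphi_k'|^2-k^2|\varphi_k|^2\right].
\end{equation}
For light modes, $aM\ll k$, the fraction equals one. This step discards no derivative of $M$, so it applies to arbitrarily fast transitions. The mode equation becomes
\begin{equation}
 \partial_s^2\varphi_k+\left(\lambda-\frac2s\right)\partial_s\varphi_k+k^2\varphi_k=0 .
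\label{eq:mode}
\end{equation}
It is equivalent to the canonical equation used in Refs.~\cite{LRT,Khan}. The Bunch-Davies solution is normalized with the mass at early times,
\begin{equation}
 \varphi_k\simeq\frac{H_I}{\Min\sqrt{2k^3}}\,(1-\ii ks)\,\e^{\ii ks},\qquad s\to\infty .
\label{eq:BD}
\end{equation}
We define the enhancement $\cT$ through the spectrum at $s\to0$,
\begin{equation}
 \cP_{A_L}(k)=\frac{H_I^2k^2}{4\pi^2m^2}\,\cT(k).
\label{eq:Tdef}
\end{equation}
A vector of constant mass $m$ has $\cT=1$.

\section{Exact finite-duration mode evolution}

\subsection{Poisson representation}

Regard $\lambda(s)$ as the intensity of a Poisson process on $s>0$. A realization is a set of points $s_1<\dots<s_n$, of which $s_n$ is the earliest in time and $s_1$ the latest. The number $n$ has mean $2\Pi$. The probability that an interval $(s',s)$ holds no point is $M^2(s')/M^2(s)$. Set $s_0=0$ and define
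\begin{equation}
 K(s,s')=\cos k(s-s')-\frac{\sin k(s-s')}{ks} .
\label{eq:K}
\end{equation}
Appendix~\ref{app:poisson} shows that, for every history \eqref{eq:history} and every $k$,
\begin{equation}
 \cT(k)=\e^{2\Pi}|G(k)|^2,\qquad
 G(k)=\EE\Bigl[\e^{\ii ks_n}\prod_{j=1}^nK(s_j,s_{j-1})\Bigr].
\label{eq:main}
\end{equation}
The empty realization contributes $1$ to the average. No expansion in $\Pi$, $\Delta N$, or $k$ has been made.

The mass history is deterministic, and the random points are a device for summing the evolution. Their meaning follows from a very deep instantaneous drop, which multiplies $\varphi'$ by a large factor and leaves $\varphi$ unchanged. After rescaling, such a drop resets the field to zero and keeps its velocity. Equation~\eqref{eq:main} says that a continuous drop is the average over these resets. The kernel $K$ carries the velocity from one reset to the next.

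\subsection{Infrared, ultraviolet, sharp, and linear limits}

The last step of each realization contributes $K(s_1,0)=-ks_1j_1(ks_1)$, which vanishes as $k\to0$. Only the empty realization survives, so $\cT(0)=\e^{-2\Pi}$. This is the expected spectrum for modes that froze with mass $\Min$. As $k\to\infty$ the product in Eq.~\eqref{eq:main} approaches $\prod_j[1+\e^{2\ii k(s_j-s_{j-1})}]/2$. The oscillating terms average to zero, leaving $G\to\EE\,2^{-n}=\e^{-\Pi}$ and the adiabatic value $\cT(\infty)=1$.

For a sharp transition all points coincide, and $K(s,s)=1$ gives
\begin{equation}
 \cT_{\rm sharp}=\e^{-2\Pi}\bigl|1-(\e^{2\Pi}-1)\,xj_1(x)\e^{\ii x}\bigr|^2 .
\label{eq:sharp}
\end{equation}
This reproduces the matching result of Ref.~\cite{IMH}. It has the shape found in Refs.~\cite{Tas23,LRT}, with their parameter $\Pi_0$ equal to $(\e^{2\Pi}-1)/2$. The prefactor $\e^{-2\Pi}$ appears because Eq.~\eqref{eq:Tdef} is written with the final mass.

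At first order in $\Pi$ only $n=0$ and $n=1$ contribute, and
\begin{equation}
 \cT=1+2\Pi\int\dd N\,S'(N)\left[\cos2y-\frac{\sin2y}{y}\right]+O(\Pi^2),\qquad y=x\e^{-N}.
\label{eq:linear}
\end{equation}
This is the generalized slow-roll result \cite{Stewart,Adshead}. For a narrow hyperbolic tangent it damps the oscillation by $\cF(2x)$, since quanta are created in pairs with total frequency $2k$.

\section{Nonperturbative longitudinal spectrum}

\subsection{Optimal amplification bound}

The weights in Eq.~\eqref{eq:main} are positive, so $|G|$ cannot exceed the largest value of the product. Define
\begin{equation}
 c_*=\sup_{n,\;0<s_1<\dots<s_n}\ \prod_{j=1}^nK^2(s_j,s_{j-1}),
\label{eq:cstar}
\end{equation}
which does not depend on $k$. Every monotonic history, of any shape and duration, then satisfies
\begin{equation}
 \cT(k)\le c_*\,\e^{2\Pi},\qquad \frac65<c_*<\frac54 .
\label{eq:ceiling}
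\end{equation}
The numerical range is derived in Appendix~\ref{app:constant}. No smaller constant holds for all $\Pi$. To see this, take any chain of times in Eq.~\eqref{eq:cstar} and place an equal step of the profile at each of them. As $\Pi\to\infty$ every step holds a Poisson point with probability tending to one. Coincident points contribute $K=1$, so $|G|^2$ tends to the product for that chain. Smooth profiles approximate this staircase arbitrarily well.

A single sharp step reaches $\max_x[xj_1(x)]^2=1.13$ at large impulse. A resonant sequence of steps does better, but by less than $11\%$. The mass ratio therefore fixes the largest possible amplification almost completely.

\subsection{Reduction to the edges of the transition}

At large impulse the interior of the transition is densely filled with points. For neighboring points $K(s_j,s_{j-1})$ is close to $s_{j-1}/s_j$, and these ratios telescope. Appendix~\ref{app:edge} turns this observation into the identity
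\begin{equation}
 G(k)=\e^{-2\Pi}-\EE\Bigl[\e^{\ii ks_n}\,\frac{s_1}{s_n}\,ks_1j_1(ks_1);\ n\ge1\Bigr]+R,
 \qquad |R|\le\frac{\sqrt5}{2}\,k^2\Sigma,
\label{eq:edge}
\end{equation}
valid for every profile and impulse, with
\begin{equation}
 \Sigma=\int_0^\infty\dd s\int_0^s\dd s'\,
 \frac{M^2(s')}{M^2(s)}\left[1-\frac{m^2}{M^2(s')}\right]\left[1-\frac{M^2(s)}{\Min^2}\right].
\label{eq:Sigma}
\end{equation}
The leading term involves only the earliest and latest points. The earliest is distributed as $\dd M^2/\Min^2$ and lies at the onset of the drop. The latest is distributed as $-m^2\dd M^{-2}$ and lies at its completion.

Suppose that the mass falls strictly between fixed times $s_->s_+>0$ and is constant outside this interval. Let $\Pi\to\infty$ at fixed $S$. Then $s_n\to s_-$ and $s_1\to s_+$, while $\Sigma\to0$ by dominated convergence. At each fixed $k$,
\begin{equation}
 \e^{-2\Pi}\cT(k)\longrightarrow\left(\frac{s_+}{s_-}\right)^2\bigl[ks_+j_1(ks_+)\bigr]^2 .
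\label{eq:compact}
\end{equation}
The duration need not be small, and the interior shape has dropped out. The spectrum is that of a sharp transition at the completion time, diluted by the square of the expansion during the event.

\subsection{Closed-form filter for smooth profiles}

A smooth profile has no definite endpoints, and its tails determine the edges. Consider $S(N)=S_0(N/\Delta N)$ with a fixed shape that obeys
\begin{equation}
 S_0(z)\sim C_-\e^{z/\ell_-}\ \ (z\to-\infty),\qquad
 1-S_0(z)\sim C_+\e^{-z/\ell_+}\ \ (z\to+\infty),\qquad
 S_0'\ge c_0S_0(1-S_0),
\label{eq:class}
\end{equation}
for positive constants $C_\pm$, $\ell_\pm$, and $c_0$. The widths, times, and dimensionless momenta of the two edges are
\begin{equation}
 b_\pm=\ell_\pm\Delta N,\qquad k_1s_\pm=(2\Pi C_\pm)^{\mp b_\pm},\qquad \kappa_\pm=k\,b_\pm s_\pm .
\label{eq:edges}
\end{equation}
Appendix~\ref{app:edge} evaluates the average over the points near each edge. As $\Pi\to\infty$ and $\Delta N\to0$,
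\begin{equation}
 \cT(k)=\e^{2\Pi}\left\{\left(\frac{s_+}{s_-}\right)^2
 \frac{[\vartheta\,j_1(\vartheta)]^2}{\cosh\pi\kappa_-\,\cosh\pi\kappa_+}+o(1)\right\},
 \qquad
 \vartheta=ks_++\arg\frac{\Gamma(1+2\ii\kappa_+)}{\Gamma(1+\ii\kappa_+)} .
\label{eq:closed}
\end{equation}
The error is uniform on bounded ranges of $\kappa_\pm$, and the argument is continued from zero at $\kappa_+=0$. The result thus covers superhorizon modes, the peak, and modes that resolve the transition. The first term dominates when $\Delta N\ln\Pi$ stays bounded.

The hyperbolic tangent has $\ell_\pm=1/2$, $C_\pm=1$, and $c_0=2$. For this profile
\begin{equation}
 \cT\simeq\e^{2\Pi}(2\Pi)^{-2\Delta N}\,\sech(\pi\kappa_-)\sech(\pi\kappa_+)\,[\vartheta j_1(\vartheta)]^2,
 \qquad \kappa_\pm=\tfrac12x\Delta N(2\Pi)^{\mp\Delta N/2}.
\label{eq:tanh}
\end{equation}
Equation~\eqref{eq:tanh} is the large-impulse replacement for Eq.~\eqref{eq:old}. The amplitude is exponential in $\Pi$, and the effective duration $\ln(s_-/s_+)=\Delta N\ln2\Pi$ grows with the impulse. The filter is a product of two edge factors, which depend only on the tails of the profile. It lowers the envelope of the ringing, while the oscillation keeps its full contrast throughout the enhanced band.

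\section{Relic abundance}

\subsection{Late-time energy density and two-sided bound}

We assume instantaneous reheating followed by radiation domination. Let $a_*$ be the scale factor at $H=m$, and put $k_*=a_*m$ and $\sigma=k_*/k_1$. The late-time energy density is \cite{GMR,MPT,LRT}
\begin{equation}
 \rho_{A_L}=\frac12\frac{a_*^3}{a^3}\left(\frac{mH_I}{2\pi}\right)^2I_\rho,
 \qquad I_\rho=\int\dd\ln k\;w(k/k_*)\,\cT(k).
\end{equation}
The positive weight $w(y)$ scales as $y^2$ at small $y$ and approaches $1/y$ at large $y$. Let $\hat w(k)\propto w(k/k_*)/k$ be normalized to unit integral. The enhancement of the abundance over its constant-mass value is
\begin{equation}
 \cA=\int_0^\infty\dd k\,\hat w(k)\,\cT(k).
\label{eq:A}
\end{equation}

To bound $\cA$, define mean onset and completion times directly from the mass history,
\begin{equation}
 \bar s_-=\frac{\int s\,\dd M^2}{\Min^2-m^2},\qquad
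 \ln\bar s_+=\frac{\int\ln s\,(-\dd M^{-2})}{m^{-2}-\Min^{-2}} .
\label{eq:sbar}
\end{equation}
For any momentum $\mu>0$, also define
\begin{equation}
 P_\mu(k)=\frac{2\mu}{\pi(k^2+\mu^2)},\qquad
 B(\mu)=\exp\int_0^\infty\dd k\,P_\mu\ln\frac{\hat w}{P_\mu},\qquad
 f(y)=\cosh y-\frac{\sinh y}{y} .
\end{equation}
Appendix~\ref{app:abundance} proves that, whenever these integrals are finite,
\begin{equation}
 4\sinh^2\Pi\;B(\mu)\left[\e^{-\mu\bar s_-}\,\frac{\bar s_+}{\bar s_-}\,f(\mu\bar s_+)\right]^2
 \ \le\ \cA\ \le\ c_*\e^{2\Pi}.
\label{eq:bracket}
\end{equation}
These inequalities hold at finite impulse and finite width, for any weight. They therefore apply to other thermal histories as well.

For the hyperbolic tangent with $b=\Delta N/2<1$, the same appendix gives
\begin{equation}
 k_1\bar s_-\le\Gamma(1-b)\,\bar n^{\,b},\qquad
 k_1\bar s_+\ge(\e^{\gamma}\bar n)^{-b},\qquad
 \bar n=\frac{2\Pi}{1-\e^{-2\Pi}},
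\label{eq:tanhtimes}
\end{equation}
where $\gamma$ is Euler's constant. It follows that at every fixed $\sigma$ and $\Delta N<2$,
\begin{equation}
 \ln\cA=2\Pi+O(\ln\Pi).
\label{eq:law}
\end{equation}
Finite duration costs at most a power of $\Pi$. The quadratic law $\cA\propto\Pi^2$ of Ref.~\cite{Khan} does not hold for the physical impulse.

For narrow profiles, Eq.~\eqref{eq:closed} also fixes the prefactor. It can be inserted in Eq.~\eqref{eq:A} when $\sigma\Delta N$ and $\Delta N\ln\Pi$ stay bounded, because $G$ is bounded and $\hat w$ is integrable. For $\sigma\gg1$ the ringing averages to one half,
\begin{equation}
 \cA\simeq\frac12\,\e^{2\Pi}\left(\frac{s_+}{s_-}\right)^2\int_0^\infty\frac{\hat w(k)\,\dd k}{\cosh\pi\kappa_-\,\cosh\pi\kappa_+} .
\end{equation}
For $k_*s_+\ll1$ only the tail $w=k_*/k$ matters. The integral $\int_0^\infty j_1^2(y)\,\dd y=\pi/6$ then gives
\begin{equation}
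 I_\rho\simeq\frac\pi6\,k_*s_+\left(\frac{s_+}{s_-}\right)^2\e^{2\Pi}.
\label{eq:Ilate}
\end{equation}
Equation~\eqref{eq:Ilate} also holds for the profiles of Eq.~\eqref{eq:compact}, with the limit $\Pi\to\infty$ taken first.

\subsection{Required impulse for fixed relic abundance}

With the normalization of Refs.~\cite{LRT,Khan}, the dark matter fraction is $r_A=\cA/\cA_{\rm DM}$, where
\begin{equation}
 \cA_{\rm DM}=2\times10^7\left(\frac{1.5\times10^{-21}\,{\rm eV}}{m}\right)^{1/2}\left(\frac{10^{14}\,{\rm GeV}}{H_I}\right)^2 .
\label{eq:ADM}
\end{equation}
Let $\Pi_{\rm DM}$ be the smallest impulse that gives $r_A=1$. Equations~\eqref{eq:bracket} and \eqref{eq:law} imply
\begin{equation}
 \Pi_{\rm DM}>\frac12\ln\frac{4\cA_{\rm DM}}{5},\qquad
 \Pi_{\rm DM}=\frac12\ln\cA_{\rm DM}+O(\ln\ln\cA_{\rm DM}).
\end{equation}
The first relation holds for every monotonic profile, and the second for the hyperbolic tangent at fixed $\sigma$ and $\Delta N<2$.

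For a direct comparison we adopt the inputs of Ref.~\cite{Khan}. These are $\Delta N=0.2$, the weight $\hat w\,\dd k=2x\,\dd x/(1+x^2)^2$, and the reference values in Eq.~\eqref{eq:ADM}. The first relation gives $\Pi_{\rm DM}>8.29$. At $\Pi=13$ the lower bound in Eq.~\eqref{eq:bracket} exceeds $5\times10^7$, as evaluated in Appendix~\ref{app:abundance}. Since $\cA$ is continuous in $\Pi$,
\begin{equation}
 8.29<\Pi_{\rm DM}<13 .
\label{eq:benchmark}
\end{equation}
The quadratic formula of Ref.~\cite{Khan} gives $3.3\times10^3$ for the same inputs. That value exceeds the light-vector limit $\ln(H_I/m)\simeq101$, and it is used there as an effective matching parameter. Equation~\eqref{eq:benchmark} refers to the physical mass ratio and lies well inside the light regime.

\section{Induced gravitational waves}

\subsection{Tensor source for relativistic modes}

The tensor signal can be treated analytically when the enhanced band lies at $k\gg k_*$. We work at leading order in $k_*/k$ and neglect changes in the number of relativistic species. In this regime $\phi=m\varphi$ is a massless canonical scalar at reentry. Its initial spectrum is $\cP_\phi=(H_I/2\pi)^2\cT$, and its anisotropic stress is $\partial_i\phi\,\partial_j\phi$ \cite{MPT}.

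Appendix~\ref{app:tensor} performs the retarded time integral by the standard method \cite{KT}. The total tensor energy, as a fraction of the radiation density, is
\begin{align}
 \Omega_{\rm GW}^{\rm tot}&=\frac{1}{768\Mpl^4}\int\dd\ln p\,\dd\ln q\;\cP_\phi(p)\cP_\phi(q)\,Q\!\left(\ln\frac pq\right),
\label{eq:GWtot}\\
 Q(t)&=\int_{-1}^1\dd c\,\frac{(1-c^2)^2}{(\cosh t+c)^2}\left[\pi^2+\ln^2\frac{1+c}{1-c}\right].
\end{align}
The kernel is positive and decreases with $|t|$. Its maximum is $Q(0)=8(4\pi^2+3)/9$.

\subsection{Fixed-abundance relation}

While the modes are subhorizon and relativistic, their energy fraction is $\int\dd\ln k\,\cP_\phi/(6\Mpl^2)$. Particle number is conserved afterwards. This fraction therefore equals $r_Av_{\rm eq}$, where $v_{\rm eq}=\bar k/(ma_{\rm eq})$, $\bar k$ is the mean comoving momentum per particle, and $a_{\rm eq}$ is defined by equal dark matter and radiation densities. Equation~\eqref{eq:GWtot} becomes
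\begin{equation}
 \Omega_{\rm GW}^{\rm tot}=\frac{4\pi^2+3}{24}\;\mathcal R\;r_A^2v_{\rm eq}^2,
 \qquad
 0<\mathcal R=\frac{\langle Q(\ln p/q)\rangle}{Q(0)}\le1 .
\label{eq:GWbound}
\end{equation}
The average is taken with weight $\cP_\phi(p)\cP_\phi(q)\,\dd\ln p\,\dd\ln q$. No mass history in this regime can give more than $1.77\,r_A^2v_{\rm eq}^2$. The constant is optimal among input spectra, since a narrow spectrum has $\mathcal R\to1$.

The dependence on duration is explicit in the limit that leads to Eq.~\eqref{eq:Ilate}. Fixing the abundance removes both $\e^{2\Pi}$ and the dilution factor, and leaves
\begin{equation}
 \frac{\cP_\phi(k)}{\Mpl^2}=\frac{36}{\pi}\,\frac{r_A}{ma_{\rm eq}s_+}\,[ks_+j_1(ks_+)]^2 .
\end{equation}
At each frequency the tensor spectrum is then $r_A^2/(ma_{\rm eq}s_+)^2$ times a profile-independent function of $ks_+$. Compared with a sharp transition of the same $k_1$ and $r_A$, a hyperbolic tangent raises the frequency by $(2\Pi)^{\Delta N/2}$ and the amplitude by $(2\Pi)^{\Delta N}$. In this limit a finite duration strengthens the fixed-abundance signal, because it delays the completion of the transition.

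\section{Physical interpretation and comparison with existing literature}

\subsection{Connection with the profile-transform description}

Equation~\eqref{eq:main} contains the profile transform of Ref.~\cite{Khan} as its one-point term, with the frequency corrected to $2x$ in Eq.~\eqref{eq:linear}. That term is the leading correction when the mean number of points $2\Pi$ is small. The abundance condition requires of order twenty points, and the first and last of them lie in the tails of the profile. The Fourier transform then ceases to determine the spectrum. Two profiles in the class \eqref{eq:class} with equal $\ell_\pm$ and $C_\pm$ have the same limit \eqref{eq:closed}, however much their interiors differ.

The qualitative conclusion of Ref.~\cite{Khan}, that duration information survives abundance normalization, remains true. In Eq.~\eqref{eq:closed} this information consists of the two edge times and the two edge widths.

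\subsection{Connection with solvable scattering problems}

When the expansion is neglected during the event, the mode equation is a one-dimensional scattering problem. Bounds of the type derived by Visser \cite{Visser} then give $|\beta_k|\le\sinh\Pi$ for the Bogoliubov coefficient, which corresponds to $\cT\le\e^{2\Pi}$. Equation~\eqref{eq:ceiling} extends this to all momenta and durations in de Sitter space, where the constant must exceed one.

The same flat limit supplies an independent check of Eq.~\eqref{eq:closed}. For $S_0'\propto\sech z$, which has $\ell_\pm=1$, the problem is the Rosen-Zener model \cite{RZ} with imaginary coupling. Its exact solution is $|\beta_k|=\sinh\Pi\,\sech(\pi x\Delta N)$. The ringing-averaged enhancement $1+2|\beta_k|^2$ tends to $\e^{2\Pi}\sech^2(\pi x\Delta N)/2$. This agrees with Eq.~\eqref{eq:closed} for $x\gg1$ and $\Delta N\ln\Pi\to0$.

Finally, the replacement $M^2\to\epsilon$ turns Eq.~\eqref{eq:mode} into the curvature equation for a decreasing slow-roll parameter $\epsilon\ll1$ with positive asymptotic values. Equations~\eqref{eq:main}, \eqref{eq:ceiling}, and \eqref{eq:closed} therefore extend the sharp and constant-rate results of Ref.~\cite{IMH} to smooth transitions.

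\subsection{Regime of validity and theoretical consistency}

Our spectral results are statements about the linear equation \eqref{eq:mode}. They require $aM\ll k$ during inflation, constant $H_I$, and a mass that never increases. Equation~\eqref{eq:closed} is asymptotic, and we have not bounded its error at $\Delta N=0.2$. The interval \eqref{eq:benchmark} does not use it. That interval does inherit the approximate weight and normalization of Ref.~\cite{Khan}. We have not evaluated the tensor kernel for $k\lesssim k_*$, where the mass matters at reentry.

The amplification also tightens the spectator condition. Just after the transition the produced quanta have $\rho_A\simeq(H_I^4/4\pi^2)\int\dd\ln k\,(ks_+)^4(\overline{\cT}-1)$, where the bar averages the ringing. Up to dilution and numerical factors, their fraction of the background energy is $\e^{2\Pi}H_I^2/(\Mpl^2\Delta N^4)$. This is only an estimate, but it shows that backreaction cannot be assumed small at the benchmark, where $\e^{2\Pi}H_I^2/\Mpl^2>10^{-2}$. Strong coupling to the sector that drives the mass \cite{IMH}, defect formation \cite{CW}, and small-scale structure limits \cite{AM} must also be checked in a specific model. Equation~\eqref{eq:benchmark} gives the impulse that the linear mechanism requires and does not establish that the benchmark is viable.

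\section{Conclusions}

The longitudinal spectrum produced by any monotonic drop of a light vector mass is given exactly by the Poisson average \eqref{eq:main}. Its enhancement is at most $c_*\e^{2\Pi}$, with an optimal constant between $6/5$ and $5/4$. At the large impulses needed for ultralight dark matter, the onset and the completion of the transition control the spectrum. For narrow profiles with exponential tails the resulting power filter is $\sech(\pi\kappa_-)\sech(\pi\kappa_+)$.

For the hyperbolic tangent the abundance grows as $\e^{2\Pi}$ up to a power of $\Pi$, so the required impulse is of order ten instead of several thousand. For relativistic reentry, the induced tensor energy is bounded by the dark matter fraction and its velocity at equality. Including backreaction on the field that drives the mass is the main remaining step toward a complete model.

\appendix

\section{Derivation of the Poisson representation}\label{app:poisson}

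Write $\varphi_k=H_I\,g/(\Min\sqrt{2k^3})$ and $u=\partial_sg/(k^2s)$. Equation~\eqref{eq:mode} becomes
\begin{equation}
 \partial_sg=k^2s\,u,\qquad \partial_su=\frac{u-g}{s}-\lambda u .
\end{equation}
For $\lambda=0$ these equations give $\partial_s^2u+k^2u=0$ and $g=u-s\,\partial_su$. The Bunch-Davies mode \eqref{eq:BD} has $u=\e^{\ii ks}$. The free solution with $(u,g)=(1,0)$ at time $s$ has $u(s')=K(s,s')$ and $g(s')=K-s'\partial_{s'}K$. Treating $-\lambda u$ as a source, variation of constants gives
\begin{equation}
 u(s')=\e^{\ii ks'}+\int_{s'}^\infty\dd s\,\lambda(s)K(s,s')\,u(s),\qquad
 g(0)=1+\int_0^\infty\dd s\,\lambda(s)K(s,0)\,u(s).
\end{equation}
In the second relation we used that $s'\partial_{s'}K$ is bounded for small $s'$ and vanishes as $s'\to0$.

Since $|\sin k(s-s')|\le ks$, we have $|K|\le2$. The $n$th iterate is bounded by $(4\Pi)^n/n!$, so the iteration converges absolutely:
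\begin{equation}
 g(0)=\sum_{n=0}^\infty\int_{0<s_1<\dots<s_n}\e^{\ii ks_n}\prod_{j=1}^nK(s_j,s_{j-1})\,\lambda(s_j)\,\dd s_j .
\end{equation}
The probability density of a Poisson realization is $\e^{-2\Pi}\prod_j\lambda(s_j)$, and hence $g(0)=\e^{2\Pi}G$. Equation~\eqref{eq:Tdef} gives $\cT=(m/\Min)^2|g(0)|^2=\e^{2\Pi}|G|^2$.

\section{Bounds on the amplification constant}\label{app:constant}

We prove the slightly stronger statement that $\prod K^2<5/4$ for any finite family of nonoverlapping intervals $(s',s)$. For one interval put $y=ks$, $d=k(s-s')\le y$, and $\theta=\arctan(1/y)$. Then
\begin{equation}
 K=\frac{\cos(d+\theta)}{\cos\theta},\qquad K^2\le1+\frac1{y^2},
\end{equation}
and $|K|>1$ requires $d>\pi-2\theta$. Discard all factors with $|K|\le1$. Let $Y_1<Y_2<\dots$ be the values of $y$ for the remaining intervals, and set $Y_0=0$. They obey
\begin{equation}
 Y_j-Y_{j-1}>\pi-2\arctan\frac1{Y_j}>\pi-\frac2{Y_j}.
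\end{equation}
The function $y+2\arctan(1/y)$ is convex, equals $\pi$ at $y=0$, and is below $\pi$ at $y=2.3$. Thus $Y_1>2.3$. The last inequality then gives $Y_2>5$, $Y_3>7$, and $Y_j-Y_{j-1}>2.85$ for $j\ge3$. By convexity of the summand,
\begin{equation}
 \sum_{j\ge2}\frac1{Y_j^2}<\frac1{25}+\int_{1/2}^\infty\frac{\dd l}{(5+2.85\,l)^2}<0.095 .
\end{equation}

It remains to bound the first factor. If $Y_1\ge2.75$, it is at most $1+2.75^{-2}<1.133$. If $Y_1<2.75$, then $\pi-\theta<d+\theta<\pi$, so $|K|$ increases with $d$. It is therefore at most its value $Y_1j_1(Y_1)$ at $d=Y_1$. The maximum of $yj_1(y)$ is $1.0631$, so again $K^2<1.133$. The full product is below $1.133\,\e^{0.095}<1.246$.

For the lower bound, set $y_0=0$ and choose $y_j=ks_j$ to solve $y_j-y_{j-1}+\arctan(1/y_j)=\pi$. Each factor then equals $1+y_j^{-2}$, with $y_1<2.8$ and $y_j<j\pi$. The product formula $\prod_{j\ge1}[1+(j\pi)^{-2}]=\sinh1$ gives
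\begin{equation}
 c_*\ge\frac{1+2.8^{-2}}{1+\pi^{-2}}\,\sinh1>1.203 .
\end{equation}

\section{Edge reduction and the closed-form filter}\label{app:edge}

Let $d_j=k(s_j-s_{j-1})$. For $j\ge2$,
\begin{equation}
 K(s_j,s_{j-1})-\frac{s_{j-1}}{s_j}=(\cos d_j-1)+\frac{d_j-\sin d_j}{ks_j}.
\label{eq:gap}
\end{equation}
The first term lies in $[-d_j^2/2,0]$. The second lies in $[0,d_j^2/6]$, because $d_j\le ks_j$. We replace the kernels by the ratios one at a time. At each step the remaining factors have modulus below $\sqrt5/2$ by Appendix~\ref{app:constant}. Replacing any set of gaps therefore changes the product by at most
\begin{equation}
 \frac{\sqrt5}{4}\sum_jd_j^2 .
\label{eq:replace}
\end{equation}
The quantity $\sum_{j\ge2}(s_j-s_{j-1})^2/2$ is the area of the set of pairs $s'<s$ that lie in the same interior gap. Such a pair has no point between $s'$ and $s$, at least one below $s'$, and at least one above $s$. These three events are independent, and their probabilities are the factors in Eq.~\eqref{eq:Sigma}. The mean area is $\Sigma$, which proves Eq.~\eqref{eq:edge}.

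We now derive Eq.~\eqref{eq:closed}. All estimates are uniform for bounded $\kappa_\pm$. In the variable $U=1-S$ the points form a uniform Poisson process of rate $2\Pi$ on $(0,1)$. We build its two halves from independent unit-rate arrival times $\xi_j$ and $\xi_j'$, counted from the two ends. Fix an integer $L\ge2$. With probability tending to one, each half holds more than $L$ points, and for $j\le L$ we have $2\Pi U_j=\xi_j$ and $2\Pi(1-U_{n+1-j})=\xi_j'$. The tail conditions \eqref{eq:class} give
\begin{equation}
 s_j=s_+[1+b_+\ln\xi_j+o(b_+)],\qquad
 s_{n+1-j}=s_-[1-b_-\ln\xi_j'+o(b_-)].
\label{eq:extreme}
\end{equation}
The product in Eq.~\eqref{eq:main} is bounded, so events of vanishing probability contribute $o(1)$.

Consider first the interior gaps, $L<j\le n-L+1$. The last condition in Eq.~\eqref{eq:class} implies
\begin{equation}
 \ln\frac{s_j}{s_{j-1}}\le\frac{\Delta N}{c_0}\left[\ln\frac{U_j}{U_{j-1}}+\ln\frac{1-U_{j-1}}{1-U_j}\right].
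\end{equation}
At fixed $n$ the two logarithms are exponential random variables with means $1/(j-1)$ and $1/(n-j+1)$ \cite{Renyi}. The expected sum of $\ln^2(s_j/s_{j-1})$ over the interior is therefore at most $8\Delta N^2/[c_0^2(L-1)]$. With probability tending to one $s_n\le2s_-$, and then $d_j\le2ks_-\ln(s_j/s_{j-1})$. Since $ks_-\Delta N$ is bounded, Eq.~\eqref{eq:replace} allows us to replace the interior product by $s_L/s_{n-L+1}$ with a mean error $O(1/L)+o(1)$. By Eq.~\eqref{eq:extreme}, this ratio is $(s_+/s_-)[1+o(1)]$.

For the edge gaps, $|\sin d_j|/(ks_j)\le1-s_{j-1}/s_j\to0$. The kernels at the late edge reduce to $\cos[\kappa_+\ln(\xi_{j+1}/\xi_j)]$, and those at the early edge to $\cos[\kappa_-\ln(\xi'_{j+1}/\xi'_j)]$. With $y_+=ks_+$, the two remaining factors are
\begin{equation}
 \e^{\ii ks_n}=\e^{\ii ks_-}(\xi_1')^{-\ii\kappa_-}+o(1),\qquad
 K(s_1,0)={\rm Re}\left[\left(1+\frac{\ii}{y_+}\right)\e^{\ii y_+}\xi_1^{\ii\kappa_+}\right]+o(1).
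\end{equation}
The second relation holds even for small $y_+$, because $ks_1-y_+-\kappa_+\ln\xi_1=y_+\,o(b_+)$. Its leading term is bounded by $2+b_+|\ln\xi_1|$, so dominated convergence applies. Independence of the two edges gives
\begin{equation}
 G=\frac{s_+}{s_-}\,\e^{\ii ks_-}\Phi_L(-\kappa_-)\,
 {\rm Re}\left[\left(1+\frac{\ii}{y_+}\right)\e^{\ii y_+}\Phi_L(\kappa_+)\right]+O(1/L)+o(1),
\label{eq:GL}
\end{equation}
where
\begin{equation}
 \Phi_L(\kappa)=\EE\Bigl[\xi_1^{\ii\kappa}\prod_{j=1}^{L-1}\cos\Bigl(\kappa\ln\frac{\xi_{j+1}}{\xi_j}\Bigr)\Bigr].
\end{equation}

The variables $E_j=\ln(\xi_{j+1}/\xi_j)$ are exponential with means $1/j$. They are independent of each other and of $\xi_L$, which has a gamma distribution of shape $L$ \cite{Renyi}. We use $\xi_1=\xi_L\prod_{j<L}\e^{-E_j}$ and $\EE[\e^{-\ii\kappa E_j}\cos\kappa E_j]=(j+\ii\kappa)/(j+2\ii\kappa)$ to obtain
\begin{equation}
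 \Phi_L(\kappa)=\frac{\Gamma(L+\ii\kappa)}{\Gamma(L)}\prod_{j=1}^{L-1}\frac{j+\ii\kappa}{j+2\ii\kappa}
 =\Phi(\kappa)\,\frac{\Gamma^2(L+\ii\kappa)}{\Gamma(L)\Gamma(L+2\ii\kappa)},
 \qquad
 \Phi(\kappa)=\frac{\Gamma(1+2\ii\kappa)}{\Gamma(1+\ii\kappa)} .
\end{equation}
The $L$-dependent factor is $1+O(\kappa^2/L)$. As $\kappa_+^2/y_+=b_+\kappa_+$ is bounded, we may replace $\Phi_L$ by $\Phi$ in Eq.~\eqref{eq:GL} and then let $L\to\infty$.

The identity $|\Gamma(1+\ii\kappa)|^2=\pi\kappa/\sinh\pi\kappa$ gives $|\Phi|^2=\sech\pi\kappa$. The real part in Eq.~\eqref{eq:GL} equals $|\Phi(\kappa_+)|(\cos\vartheta-\sin\vartheta/y_+)$. Replacing $y_+$ by $\vartheta$ in the denominator costs at most $|\vartheta-y_+|/y_+=O(b_+)$. This proves Eq.~\eqref{eq:closed}.

\section{Lower bound on the abundance}\label{app:abundance}

The product in Eq.~\eqref{eq:main} can be written as $\prod_j\e^{\ii d_j}K(s_j,s_{j-1})$. For ${\rm Im}\,d\ge0$, both $|\e^{\ii d}\cos d|$ and $|\e^{\ii d}\sin d/d|$ are at most one. Each factor is then bounded by $2$, so $G$ is bounded and analytic in the upper half of the $k$ plane. It is continuous up to the real axis, where $G(-k)=G(k)^*$. For such a function the Poisson-Jensen inequality \cite{Koosis} reads $\ln|G(\ii\mu)|\le\int_0^\infty P_\mu\ln|G|\,\dd k$. Combining it with Jensen's inequality for the probability density $P_\mu$, as in Szeg\H{o}'s theorem, gives
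\begin{equation}
 \ln\int_0^\infty\hat w\,|G|^2\dd k\ \ge\ \int_0^\infty P_\mu\ln\left(\frac{\hat w}{P_\mu}|G|^2\right)\dd k
 \ \ge\ \ln B(\mu)+2\ln|G(\ii\mu)| .
\label{eq:szego}
\end{equation}

At $k=\ii\mu$ all factors are positive. With $\delta=\mu(s_j-s_{j-1})\le\mu s_j$, Eq.~\eqref{eq:gap} becomes
\begin{equation}
 K(s_j,s_{j-1})-\frac{s_{j-1}}{s_j}=(\cosh\delta-1)-\frac{\sinh\delta-\delta}{\mu s_j}\ \ge\ f(\delta)\ \ge\ 0 .
\end{equation}
Also $K(s_1,0)=f(\mu s_1)$. The edge approximation is thus a lower bound on the imaginary axis,
\begin{equation}
 G(\ii\mu)\ge\EE\Bigl[\e^{-\mu s_n}\,\frac{s_1}{s_n}\,f(\mu s_1);\ n\ge1\Bigr]
 \ge(1-\e^{-2\Pi})\,\e^{-\mu\bar s_-}\,\frac{\bar s_+}{\bar s_-}\,f(\mu\bar s_+).
\label{eq:imag}
\end{equation}
The second step is Jensen's inequality conditional on $n\ge1$. Under this condition Eq.~\eqref{eq:sbar} states that $\bar s_-=\EE s_n$ and $\ln\bar s_+=\EE\ln s_1$. We also used $\EE\ln s_n\le\ln\bar s_-$ and the convexity of $\ln f$ as a function of $\ln y$. The latter holds because $f=y^2/3+y^4/30+\cdots$ has nonnegative coefficients. Equations~\eqref{eq:szego} and \eqref{eq:imag} give the lower bound in Eq.~\eqref{eq:bracket}.

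For the hyperbolic tangent, $k_1s=[U/(1-U)]^b$. At fixed $n$ the extreme values of $U$ have beta distributions, so
\begin{equation}
 \EE[k_1s_n|n]=\frac{\Gamma(1-b)\Gamma(n+b)}{\Gamma(n)}\le\Gamma(1-b)\,n^b,\qquad
 \EE[\ln k_1s_1|n]=b[\psi(1)-\psi(n)]\ge-b(\gamma+\ln n),
\end{equation}
where $\psi$ is the digamma function. Concavity of $n^b$ and $\ln n$, together with $\EE[n|n\ge1]=\bar n$, gives Eq.~\eqref{eq:tanhtimes}.

In units $k_1=1$, the Poisson kernel satisfies $\int P_\mu\ln k\,\dd k=\ln\mu$ and $\int P_\mu\ln(k^2+h^2)\,\dd k=2\ln(\mu+h)$ for $h>0$. A positive weight with power-law tails therefore has $\ln B(\mu)=O(1+|\ln\mu|)$. Choosing $\mu=\bar n^{-b}$ makes every factor that multiplies $\sinh^2\Pi$ in Eq.~\eqref{eq:bracket} at least a power of $\Pi$. This proves Eq.~\eqref{eq:law}.

For the weight $2x/(1+x^2)^2$, the same integrals give $B(\mu)=4\pi\mu^2/(1+\mu)^4$. At $\Pi=13$ and $b=0.1$, Eq.~\eqref{eq:tanhtimes} gives $\bar s_-<1.481$ and $\bar s_+>0.681$. With $\mu=3/2$,
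\begin{equation}
 B>0.72,\qquad \e^{-2\mu\bar s_-}>0.0117,\qquad (\bar s_+/\bar s_-)^2>0.211,\qquad f^2(\mu\bar s_+)>0.147 .
\end{equation}
The product of these numbers exceeds $2.6\times10^{-4}$. Since $4\sinh^213>1.95\times10^{11}$, we find $\cA>5\times10^7$.

\section{Tensor integrals}\label{app:tensor}

In radiation domination the tensor modes obey
\begin{equation}
 h_{ij}''+\frac2\tau h_{ij}'+k^2h_{ij}=\frac{2}{\Mpl^2}\,[\partial_i\phi\,\partial_j\phi]^{\rm TT},
\end{equation}
and each scalar mode evolves as $\sin(p\tau)/(p\tau)$. Let $\bm q=\bm k-\bm p$, $c=\hat{\bm p}\cdot\hat{\bm q}$, and $t=\ln(p/q)$, so that $k^2=2pq(\cosh t+c)$. The Frullani and Dirichlet integrals give the retarded time integral
\begin{equation}
 I=\int_0^\infty\frac{\dd\tau}{\tau}\,\e^{\ii k\tau}\,\frac{\sin p\tau\,\sin q\tau}{pq}
 =\frac{1}{4pq}\left[\ln\frac{1-c}{1+c}+\ii\pi\right].
\end{equation}
The squared transverse-traceless projection of $p_ip_j$ is $p_\perp^4/2$, with $p_\perp^2=p^2q^2(1-c^2)/k^2$. We use $\Omega_{\rm GW}=(k\tau)^2\overline{\cP_h}/12$, where $\cP_h$ is the spectrum of $h_{ij}h_{ij}$. The two Wick contractions and the time average give
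\begin{equation}
 \Omega_{\rm GW}(k)=\frac{1}{6\Mpl^4}\frac{k^3}{2\pi^2}\int\frac{\dd^3p}{(2\pi)^3}\,p_\perp^4|I|^2\,
 \frac{2\pi^2\cP_\phi(p)}{p^3}\,\frac{2\pi^2\cP_\phi(q)}{q^3},
\end{equation}
with
\begin{equation}
 p_\perp^4|I|^2=\frac{(1-c^2)^2}{64(\cosh t+c)^2}\left[\pi^2+\ln^2\frac{1+c}{1-c}\right].
\end{equation}
Integrating over $\ln k$ and changing variables from $\bm k$ to $\bm q$ gives Eq.~\eqref{eq:GWtot}. The integral $\int Q\,\dd t$ is finite, so a constant input gives a finite $\Omega_{\rm GW}(k)$. Bounded pointwise limits of $\e^{-2\Pi}\cT$ can therefore be taken inside the convolution.

At $t=0$ the rational factor in $Q$ reduces to $(1-c)^2$. Substitute $c=\tanh z$ and use $\int z^2\sech^2z\,\dd z=\pi^2/6$ and $\int z^2\sech^4z\,\dd z=(\pi^2-6)/9$ over the real line. This gives
\begin{equation}
 Q(0)=\frac{8\pi^2}{3}+\frac{2\pi^2}{3}+\left(\frac{2\pi^2}{9}+\frac83\right)=\frac89\,(4\pi^2+3).
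\end{equation}
A subhorizon mode has energy density $\cP_\phi/(2a^2\tau^2)$ per unit $\ln k$, while the radiation density is $3\Mpl^2/(a^2\tau^2)$. The coefficient in Eq.~\eqref{eq:GWbound} is therefore $36\,Q(0)/768=(4\pi^2+3)/24$.

\end{document}
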